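\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Beating the Ramanujan bound under\\ matrix-weighted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expansion is studied in networks where each link carries its own orthogonal projection and the projections at a node add up to $d$ times the identity. Hansen asked whether an infinite family of such networks can keep its nontrivial eigenvalues below the Ramanujan value $2\sqrt{d-1}$. It is shown that this is possible, with a gain of a constant factor. With weights of fixed size, the bound $\frac32\sqrt d+\varepsilon$ is achieved for every power of two $d\geq4$, and the bound $1.64\sqrt d$ for every large $d$. For bipartite networks the constant $\frac32$ is lowered to $\sqrt2$.
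\end{abstract}

\section{Introduction}

The limits of expansion in large regular graphs have been known for several decades. Alon and Boppana showed that a $d$-regular graph of growing order has a nontrivial eigenvalue of size at least $2\sqrt{d-1}-o(1)$; see \cite{alon86,nilli91}. Graphs meeting this bound, called Ramanujan graphs, first came from number theory \cite{lps88}. Later, random regular graphs were shown to meet it asymptotically \cite{friedman08}, and Ramanujan graphs were found in every degree, first bipartite \cite{mss15} and then non-bipartite \cite{hmy24}. For extensions of the lower bound to weighted or irregular graphs, and for their limits, see \cite{srivastava18,ma26}.

In the language of consensus, the bound is a speed limit for the iteration
\begin{equation}\label{eqn:scalar}
x_i^+=x_i+\frac1d\sum_{j\sim i}(x_j-x_i)\,,\qquad i=1,\,2,\,\ldots,\,q
\end{equation}
with $x_i\in\Real^k$. On a large graph, one step of \eqref{eqn:scalar} cannot be guaranteed to reduce the disagreement by a factor better than about $2\sqrt{d-1}/d$.

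In \eqref{eqn:scalar} every link transmits the whole relative state. Tuna \cite{tuna14} studied arrays in which the pair $(i,j)$ measures only $C_{ij}(x_j-x_i)$, with an output matrix $C_{ij}=C_{ji}$ of its own. The coupling is then described by a {\em matrix-weighted Laplacian} (see also \cite{barooah06}), namely the matrix $L$ with
\begin{equation}\label{eqn:L}
(Lx)_i=\sum_{j=1}^qQ_{ij}(x_i-x_j)\,,\qquad Q_{ij}=C_{ij}^TC_{ij}\,.
\end{equation}
Hansen \cite{hansen21} defined matrix-weighted expanders by asking that the $Q_{ij}$ be orthogonal projections with $\sum_jQ_{ij}=dI_k$. When each vertex has $r$ neighbors and each weight has rank $\ell$, so that $d=r\ell/k$, he obtained the lower bound $2(\ell/k)\sqrt{r-1}-o(1)$ for the nontrivial spectrum. This can be far below $2\sqrt{d-1}$. He left open whether some infinite family really does better than the Ramanujan bound. To our knowledge no such family has been found.

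Here we answer the question in the affirmative. Let $d\geq4$ be a power of two and $\varepsilon>0$. With $k$, $r$, $\ell$ fixed, we construct arbitrarily large matrix-weighted graphs whose nontrivial eigenvalues have magnitude at most $\frac32\sqrt d+\varepsilon$, and bipartite ones with the bound $\sqrt{2d}+\varepsilon$. For every large integer $d$ we obtain $1.64\sqrt d$. No family can go below $\sqrt d$, and we attain that value in the bipartite case when $k$ is allowed to grow with the graph. The best constant for fixed $k$ remains undetermined.

We take from \cite{tuna14} the setting in which each link has a different output matrix, which for us becomes a design variable. A resemblance to that work is that we control many different couplings by one common quadratic Lyapunov function. The remaining ingredients also have predecessors. Our use of commutation relations to flatten a spectrum is related to Huang's signed hypercube \cite{huang19} and to equi-isoclinic subspaces \cite{lemmens73}; the additional difficulty here is that the weights must be positive semidefinite. Alternating a small graph with large permutations is the pattern of the zig-zag product and its descendants \cite{rvw02,benaroya11,cohen23}. Splitting a free generator according to the first letter of a word is a standard device \cite{haagerup93}. The passage to finite graphs rests on the theorem of Bordenave and Collins \cite{bordenave19}.

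\section{Motivation}\label{sec:motivation}

We give two examples. The first explains why $d$ is the right quantity to compare with the degree of an ordinary graph. The second shows where the scalar lower bound breaks down.

\subsection{Averaging with partial measurements}

Let each nonzero $C_{ij}\in\Real^{m_{ij}\times k}$ have orthonormal rows, so that $Q_{ij}$ is a projection of rank $m_{ij}$. Suppose $\sum_jQ_{ij}=dI_k$, and consider
\begin{equation}\label{eqn:matrix}
x_i^+=x_i+\frac1d\sum_{j=1}^qC_{ij}^TC_{ij}(x_j-x_i)=\frac1d\sum_{j=1}^qQ_{ij}x_j\,.
\end{equation}
Taking traces gives $\sum_jm_{ij}=dk$. Each system therefore receives $dk$ scalar measurements per step, exactly as in \eqref{eqn:scalar}. The difference is that these may now come from many neighbors, in different bases. Hansen's question is whether this freedom speeds up synchronization.

\subsection{Cancellation around a cycle}

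One proof of the Alon--Boppana bound counts closed walks. It keeps those that retrace their steps and discards the others, which is allowed because every walk has nonnegative weight. Now let $Q_1,\ldots,Q_4$ project $\Real^2$ onto the lines at angles $0$, $\pi/4$, $\pi/2$, $3\pi/4$. Then
\[
\tr(Q_1Q_2Q_3Q_4)=\cos^3(\pi/4)\cos(3\pi/4)=-1/4\,.
\]
A cycle of positive semidefinite weights can thus contribute negatively. Our construction arranges for such contributions to cancel a fixed share of the retracing walks.

\section{Problem definition}

A {\em projection-weighted graph} $\G$ of order $q$ and dimension $k$ is a simple graph on $q$ vertices with a nonzero orthogonal projection $Q_{ij}=Q_{ji}\in\Real^{k\times k}$ on each edge. For all other pairs, including $i=j$, we put $Q_{ij}=0$. We call $\G$ {\em $d$-regular} if
\begin{equation}\label{eqn:regular}
\sum_{j=1}^qQ_{ij}=dI_k\quad\mbox{for all } i\,.
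\end{equation}
Its adjacency matrix is the block matrix $A=[Q_{ij}]$, and the Laplacian \eqref{eqn:L} equals $dI-A$. On the synchronization subspace $\setS=\{x:x_1=\cdots=x_q\}$ we have $A=dI$. Define
\[
\lambda(\G):=\|A|_{\setS^\perp}\|\,.
\]
The worst-case factor by which \eqref{eqn:matrix} multiplies the distance to $\setS$ is $\lambda(\G)/d$.

If $\G$ is bipartite, then $A=-dI$ on the subspace $\setS'$ of vectors equal to some $\xi$ on one side and to $-\xi$ on the other. As usual, these eigenvalues are also regarded as trivial, and we set $\lambda_{\rm b}(\G):=\|A|_{(\setS+\setS')^\perp}\|$.

The problem is to find $d$, $k$, and $d$-regular projection-weighted graphs of dimension $k$ and unbounded order for which
\begin{equation}\label{eqn:goal}
\limsup_{q\to\infty}\lambda(\G)<2\sqrt{d-1}\,.
\end{equation}
We first build small bipartite graphs whose dimension grows with their order. We then use them as parts of large bipartite graphs of fixed dimension, and finally remove bipartiteness.

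\begin{remark}\label{rem:real}
It suffices to work with complex Hermitian projections. Identifying $\Complex^k$ with $\Real^{2k}$ turns them into real orthogonal projections of twice the rank, and changes neither \eqref{eqn:regular} nor $\lambda$ nor $\lambda_{\rm b}$.
\end{remark}

\section{Expansion under growing dimension}\label{sec:growing}

We begin with a lower bound valid in all dimensions. Since the weights are projections, $\tr A^2=\sum_{i,j}\tr Q_{ij}=qkd$. Removing the trivial eigenvalues gives
\begin{equation}\label{eqn:trace}
\lambda(\G)^2\geq\frac{d(q-d)}{q-1}\,,\qquad
\lambda_{\rm b}(\G)^2\geq\frac{d(q-2d)}{q-2}\,.
\end{equation}
Both right sides tend to $d$. To approach this bound, almost all eigenvalues must have nearly the same magnitude. The next lemma provides weights with this property.

\begin{lemma}\label{lem:flat}
Let $m\geq2$, let $N\geq3$ be odd, and put $\omega=e^{2\pi i/m}$, $\zeta=e^{2\pi i/N}$. There exist projections $P_{(b,c)}$, $(b,c)\in\Z_N\times\Z_m$, of rank $m^N$ on a complex space of dimension $Nm^N$, such that the matrices
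\[
\widehat Y(\theta,z):=\sum_{b,c}\zeta^{\theta b}\omega^{zc}P_{(b,c)}\,,\qquad(\theta,z)\in\Z_N\times\Z_m
\]
satisfy the following.
\begin{itemize}
\item[(F1)] $\widehat Y(0,0)=mI$.
\item[(F2)] $\widehat Y(0,z)=0$ for $z\neq0$.
\item[(F3)] $m^{-1/2}\widehat Y(\theta,z)$ is unitary for $\theta\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $N=2h+1$. Take an orthonormal basis $\delta_{x,y}$ indexed by $x=(x_j)_{j\in\Z_N}\in\Z_m^N$ and $y\in\Z_N$. Let $e_j$ be the $j$th unit vector of $\Z_m^N$. Define the unitaries
\[
W_j\delta_{x,y}=\omega^{x_{j+1}+\cdots+x_{j+h}}\,\delta_{x+e_j,\,y}\,,\qquad
R\delta_{x,y}=\delta_{x',\,y+1}\,,
\]
where $x'_j=x_{j-1}$. Then $W_j^m=I$, $R^N=I$, and $RW_jR^{-1}=W_{j+1}$.

Let $\theta\neq0$. If $\theta\in\{1,\ldots,h\}$, the phase of $W_0$ involves $x_\theta$ and the phase of $W_\theta$ does not involve $x_0$. If $\theta\in\{h+1,\ldots,2h\}$, the phase of $W_\theta$ involves $x_0$ and the phase of $W_0$ does not involve $x_\theta$. In either case
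\begin{equation}\label{eqn:weyl}
W_\theta W_0W_\theta^{-1}=\omega^{\pm1}W_0\,.
\end{equation}

Let $P_b$ be the spectral projection of $R$ for the eigenvalue $\zeta^b$. As $R$ permutes the basis in cycles of length exactly $N$, each $P_b$ has rank $m^N$. Set $P_{(b,c)}:=W_0^cP_bW_0^{-c}$. Using $\sum_b\zeta^{\theta b}P_b=R^\theta$ we get
\[
\widehat Y(\theta,z)=\sum_c\omega^{zc}W_0^cR^\theta W_0^{-c}=XR^\theta\,,\qquad
X:=\sum_c\omega^{zc}W_0^cW_\theta^{-c}\,.
\]
For $\theta=0$ this equals $\sum_c\omega^{zc}I$, which proves (F1) and (F2). For $\theta\neq0$ we expand $X^*X$ and group the terms by the difference $t$ of the two summation indices:
\[
X^*X=\sum_{t\in\Z_m}\omega^{zt}\Big(\sum_{c\in\Z_m}W_\theta^cW_0^tW_\theta^{-c}\Big)W_\theta^{-t}\,.
\]
By \eqref{eqn:weyl} the inner sum is $\sum_c\omega^{\pm ct}W_0^t$, which vanishes unless $t=0$. Hence $X^*X=mI$, and (F3) follows.
\end{proof}

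\begin{theorem}\label{thm:growing}
For every integer $d\geq2$ and every odd $N\geq3$ there is a bipartite $d$-regular projection-weighted graph of order $2Nd$ with $\lambda_{\rm b}=\sqrt d$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:flat} with $m=d$. Take two copies of $\Z_N\times\Z_d$, and join $a$ in the first to $a+g$ in the second by an edge of weight $P_g$. The graph is $d$-regular by (F1). The Fourier transform on $\Z_N\times\Z_d$ reduces the off-diagonal block of $A$ to the direct sum of the matrices $\widehat Y(\theta,z)$. The summand $\widehat Y(0,0)$ accounts for the trivial eigenvalues. The others are covered by (F2) and (F3).
\end{proof}

\section{Expansion under fixed dimension}\label{sec:fixed}

Theorem~\ref{thm:growing} does not solve our problem, because its dimension grows with its order. To keep the dimension fixed, we will run several small graphs in succession and shuffle the vertices between the stages. After division by $\sqrt m$, a stage preserves norms on the modes $\theta\neq0$, but can amplify the modes $\theta=0$ by $\sqrt m$. The point of this section is that the amplification is incurred essentially once, rather than at every stage.

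Let $F=\Z_N\times Z$, where $Z$ is a finite abelian group. On $\Complex^F$ let $\tau_g$ be translation by $g\in F$, let $D_a$ be the projection onto the coordinate $a\in F$, and let
\[
E:=\frac1N\sum_{b\in\Z_N}\tau_{(b,0)}\,.
\]
Thus $E$ projects onto the characters that are trivial on $\Z_N$. Let $\K$ be a finite-dimensional complex inner product space. An operator on some factors of a tensor product is always extended by the identity on the others.

\begin{assumption}\label{assume:stage}
The operators $T_1,\ldots,T_s$ on $\K\otimes\Complex^F$ and the number $\rho\geq1$ satisfy, for all $j$:
\begin{enumerate}
\item $T_jE=ET_j$.
\item $T_j$ is isometric on the null space of $E$.
\item $\|T_j\|\leq\rho$.
\end{enumerate}
\end{assumption}

We first study an infinite model of the shuffle. Let $\Gamma$ be the free group on generators $\gamma_a$, $a\in F$, and let $u_a$ be left translation by $\gamma_a$ on $\ell^2(\Gamma)$. For a letter $\gamma\in\{\gamma_a^{\pm1}\}$, let $e(\gamma)$ be the projection onto the closed span of the reduced words that begin with $\gamma$. These projections are mutually orthogonal. On $\K\otimes\Complex^F\otimes\ell^2(\Gamma)$ define the unitary $S_\infty$ and the projections $\Pi_\pm$ by
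\[
S_\infty:=\sum_aD_a\otimes u_a\,,\qquad
\Pi_\pm:=\sum_aD_a\otimes e(\gamma_a^{\pm1})\,.
\]
The range of $\Pi_-$ consists of the states whose word the next shuffle will shorten. Our common Lyapunov function gives these states extra weight:
\begin{equation}\label{eqn:lyap}
\|f\|_\star^2:=\|f\|^2+(\rho^2-1)\|\Pi_-f\|^2\,.
\end{equation}
Note that $\|f\|\leq\|f\|_\star\leq\rho\|f\|$.

\begin{lemma}\label{lem:lyap}
Under Assumption~\ref{assume:stage}, for all $j$ and all $f$,
\[
\|T_jS_\infty f\|_\star\leq(1+\rho^2N^{-1/2})\|f\|_\star\,.
\]
\end{lemma}

\begin{proof}
Write $T=T_j$ and $\delta=N^{-1/2}$. We need three facts:
\begin{equation}\label{eqn:three}
S_\infty\Pi_-S_\infty^*=I-\Pi_+\,,\qquad\Pi_-T\,\Pi_+=0\,,\qquad\|E\Pi_\pm\|=\|\Pi_\pm E\|=\delta\,.
\end{equation}
The first holds because left multiplication by $\gamma_a$ maps the words beginning with $\gamma_a^{-1}$ bijectively onto the words not beginning with $\gamma_a$. The second holds because $T$ does not act on $\ell^2(\Gamma)$ and $e(\gamma_a^{-1})e(\gamma_{a'})=0$ for all $a,a'$. For the third, observe that
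\[
E\Pi_\pm E=\sum_aED_aE\otimes e(\gamma_a^{\pm1})
\]
is an orthogonal direct sum of operators of norm $\|ED_aE\|=1/N$.

Put $h=S_\infty f$ and $h'=(I-\Pi_+)h$. By the first fact $\|h'\|=\|\Pi_-f\|$, so
\begin{equation}\label{eqn:before}
\|f\|_\star^2=\|h\|^2+(\rho^2-1)\|h'\|^2\,.
\end{equation}
Assumption~\ref{assume:stage} gives $\|Th\|^2\leq\|h\|^2+(\rho^2-1)\|Eh\|^2$, whence
\begin{equation}\label{eqn:after}
\|Th\|_\star^2\leq\|h\|^2+(\rho^2-1)\left(\|Eh\|^2+\|\Pi_-Th\|^2\right).
\end{equation}
The two terms in the last parentheses are estimated by the remaining facts in \eqref{eqn:three}:
\begin{align*}
\|Eh\|&\leq\|Eh'\|+\|E\Pi_+h\|\leq\|Eh'\|+\delta\|h\|\,,\\
\|\Pi_-Th\|=\|\Pi_-Th'\|&\leq\|T(I-E)h'\|+\|\Pi_-ETh'\|\\
&\leq\|(I-E)h'\|+\delta\rho\|h\|\,.
\end{align*}
The triangle inequality in $\Real^2$ now yields
\[
\left(\|Eh\|^2+\|\Pi_-Th\|^2\right)^{1/2}\leq\|h'\|+\delta\sqrt{1+\rho^2}\,\|h\|\,.
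\]
Insert this in \eqref{eqn:after}, use the same triangle inequality again, and compare with \eqref{eqn:before}. We obtain
\[
\|Th\|_\star\leq\|f\|_\star+\delta\sqrt{\rho^4-1}\,\|h\|\leq(1+\rho^2\delta)\|f\|_\star\,,
\]
as claimed.
\end{proof}

To return to finite graphs we quote two known results. Part (R1) is the strong convergence theorem of Bordenave and Collins \cite{bordenave19}; see also \cite{chen24}. Part (R2) follows from the convergence of the short cycle counts in the permutation model to independent Poisson variables \cite{dumitriu13}, since a fixed point of a reduced word produces a cycle no longer than the word.

\begin{lemma}\label{lem:random}
Let $\sigma_a$, $a\in F$, be independent uniformly random permutations of $[n]=\{1,\ldots,n\}$, viewed also as matrices. Let $\one^\perp\subset\Complex^n$ be the orthogonal complement of the constant vectors. As $n\to\infty$ the following hold.
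\begin{itemize}
\item[(R1)] For each fixed noncommutative polynomial with matrix coefficients, the norm of its value at $(\sigma_a|_{\one^\perp},\sigma_a^*|_{\one^\perp})$ converges in probability to the norm of its value at $(u_a,u_a^*)$.
\item[(R2)] For each fixed $t$, with probability bounded away from zero, no nonempty reduced word of length at most $t$ in the $\sigma_a^{\pm1}$ has a fixed point.
\end{itemize}
\end{lemma}

We can now describe the construction and state the main result of this section.

\begin{algorithm}\label{alg:B}
Given an integer $d\geq2$, an odd $N\geq3$, and $n$, obtain the operator $B$ as follows. Factor $d=m_1m_2\cdots m_s$ into primes. Let $Z$ be the product of the groups $\Z_m$ over the distinct primes $m$ dividing $d$, and let $F=\Z_N\times Z$. For each $j$ let $F_j=\Z_N\times\Z_{m_j}\subset F$, and take the projections $P^{(j)}_g$, $g\in F_j$, of Lemma~\ref{lem:flat} with $m=m_j$. Let them act on a space $\K_j$, with a separate space for each $j$. Put $\K=\K_1\otimes\cdots\otimes\K_s$. Choose permutations $\sigma_a$ as in Lemma~\ref{lem:random}. On $\K\otimes\Complex^F\otimes\Complex^n$ define
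\[
Y_j:=\sum_{g\in F_j}P_g^{(j)}\otimes\tau_g\,,\qquad
S:=\sum_{a\in F}D_a\otimes\sigma_a\,,\qquad
B:=(Y_sS)\cdots(Y_2S)(Y_1S)\,.
\]
\end{algorithm}

\begin{theorem}\label{thm:bipartite}
Let $d\geq2$ be an integer with largest prime factor $p$, and let $\varepsilon>0$. There exist $k$, $r$, $\ell$ and bipartite $d$-regular projection-weighted graphs of dimension $k$ and arbitrarily large order, with $r$ neighbors at each vertex and all weights of rank $\ell$, such that
\[
\lambda_{\rm b}(\G)\leq\sqrt{pd}+\varepsilon\,.
\]
\end{theorem}

\begin{proof}
Let $s$ be as in Algorithm~\ref{alg:B}. Fix an odd $N\geq3$ so large that
\begin{equation}\label{eqn:kappa}
\kappa:=(1+pN^{-1/2})^s\quad\mbox{satisfies}\quad 2\sqrt{pd}\,(\kappa-1)\leq\varepsilon/2\,.
\end{equation}
Construct $B$ by the algorithm and put $V=F\times[n]$. The proof has three steps.

In the first step we read off a graph from $B$. For $g=(g_1,\ldots,g_s)\in F_1\times\cdots\times F_s$ let
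\[
Q_g:=P^{(1)}_{g_1}\otimes\cdots\otimes P^{(s)}_{g_s}\,,\qquad
\varphi_g(a_0,x):=(a_s,\ \sigma_{a_{s-1}}\cdots\sigma_{a_1}\sigma_{a_0}x)\,,
\]
where $a_j=a_{j-1}+g_j$. The map $\varphi_g$ is a permutation of $V$, being the composition $\tau_{g_s}S\cdots\tau_{g_1}S$. Expanding the product that defines $B$ gives
\[
B=\sum_gQ_g\otimes\varphi_g\,.
\]
Since the stages act on separate tensor factors, each $Q_g$ is a projection. It has rank $d^N$, while $\dim\K=N^sd^N$. There are $N^sd$ indices $g$, and $\sum_gQ_g=dI$ by (F1).

Suppose that the event in (R2) occurs with $t=2s$. Then for all $v\in V$ and all $g,g'$,
\begin{equation}\label{eqn:simple}
\varphi_g(v)=\varphi_{g'}(v)\ \Longrightarrow\ g=g'\,,\qquad
\varphi_g(v)\neq v\,,\qquad\varphi_{g'}\varphi_g(v)\neq v\,.
\end{equation}
Indeed, two words of length $s$ that agree at a point must be the same word. So $\varphi_g(v)=\varphi_{g'}(v)$ forces $a_j=a'_j$ for all $j$, and hence $g=g'$. The other two statements hold because words of length $s$ or $2s$ containing no inverse letters are reduced and nonempty.

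Take two copies of $V$, and join $v$ in the first to $\varphi_g(v)$ in the second with weight $Q_g$. By \eqref{eqn:simple} no edge is repeated. We obtain a bipartite $d$-regular projection-weighted graph $\G$ with
\[
A=\left[\begin{array}{cc}0&B^*\\B&0\end{array}\right].
\]
After passing to real weights by Remark~\ref{rem:real}, its parameters are $k=2N^sd^N$, $\ell=2d^N$, and $r=N^sd$. None of them depends on $n$. Moreover, $\lambda_{\rm b}(\G)$ is the norm of $B$ on the orthogonal complement of the functions that are constant on $V$.

In the second step we split this complement. The decomposition $\Complex^n=\Complex\one\oplus\one^\perp$ is preserved by $B$ and $B^*$. On $\K\otimes\Complex^F\otimes\one$ the shuffle $S$ is the identity. There the Fourier transform on $F$ reduces $B$ to the blocks
\[
\widehat Y_1(\theta,z_{m_1})\otimes\cdots\otimes\widehat Y_s(\theta,z_{m_s})\,,\qquad\theta\in\Z_N\,,\quad z=(z_m)\in Z\,,
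\]
where $\widehat Y_j$ is the matrix of Lemma~\ref{lem:flat} for the $j$th stage. The block $(\theta,z)=(0,0)$ corresponds to the constant functions. If $\theta=0$ and $z\neq0$, some factor vanishes by (F2). If $\theta\neq0$, the block has norm $\sqrt d$ by (F3). Thus, on the complement of the constants,
\begin{equation}\label{eqn:split}
B=B_0\oplus B_1\,,\qquad\|B_0\|\leq\sqrt d\,,
\end{equation}
where $B_1$ is the restriction of $B$ to $\K\otimes\Complex^F\otimes\one^\perp$.

In the last step we estimate $B_1$. It is a fixed polynomial, with matrix coefficients, in the $\sigma_a|_{\one^\perp}$. Its counterpart on the free group is
\[
B_\infty:=(Y_sS_\infty)\cdots(Y_1S_\infty)\,.
\]
The operators $T_j:=m_j^{-1/2}Y_j$ commute with $E$, because translations commute. They are unitary on the modes $\theta\neq0$ by (F3), and have norm at most $\sqrt{m_j}$ on the modes $\theta=0$ by (F1) and (F2). So Assumption~\ref{assume:stage} holds with $\rho=\sqrt p$. Applying Lemma~\ref{lem:lyap} $s$ times gives
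\begin{equation}\label{eqn:Binf}
\|B_\infty f\|_\star\leq\kappa\sqrt d\,\|f\|_\star\,.
\end{equation}
Since $\|f\|\leq\|f\|_\star\leq\sqrt p\,\|f\|$, we conclude from \eqref{eqn:kappa} that
\[
\|B_\infty\|\leq\kappa\sqrt{pd}\leq\sqrt{pd}+\varepsilon/2\,.
\]
By (R1), the event $\|B_1\|\leq\sqrt{pd}+\varepsilon$ has probability tending to one. For all large $n$ it therefore intersects the event in (R2). Any permutations in the intersection give the required graph, by \eqref{eqn:split}.
\end{proof}

\begin{corollary}\label{cor:bipartite}
Let $d\geq4$ be a power of two and $\varepsilon>0$. There are arbitrarily large bipartite $d$-regular projection-weighted graphs of fixed dimension with $\lambda_{\rm b}\leq\sqrt{2d}+\varepsilon$.
\end{corollary}

\section{Non-bipartite problem}\label{sec:twosided}

The graphs of the previous section have the eigenvalue $-d$, whereas \eqref{eqn:goal} asks for control of both ends of the spectrum. We therefore pass to the adjacency matrix $B+B^*$. This doubles the degree, and the estimate $\|B+B^*\|\leq2\|B\|$ would lose all that we have gained. The Lyapunov inequality \eqref{eqn:Binf} carries more information than a norm bound, and the following form of the Kantorovich inequality extracts it.

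\begin{lemma}\label{lem:kant}
Let $\|\cdot\|_\star$ be the norm \eqref{eqn:lyap}. If an operator $X$ satisfies $\|Xf\|_\star\leq\beta\|f\|_\star$ for all $f$, then $\|X+X^*\|\leq\beta(\rho+\rho^{-1})$.
\end{lemma}

\begin{proof}
Let $H=I+(\rho-1)\Pi_-$, so that $\|f\|_\star=\|Hf\|$. The eigenvalues of $H$ lie in $\{1,\rho\}$, which gives $\rho^{-1}H^2+\rho H^{-2}=(\rho+\rho^{-1})I$. Hence
\begin{align*}
|\langle(X+X^*)f,f\rangle|&\leq2|\langle HXf,H^{-1}f\rangle|\leq2\beta\|Hf\|\,\|H^{-1}f\|\\
&\leq\beta\left(\rho^{-1}\|Hf\|^2+\rho\|H^{-1}f\|^2\right)=\beta(\rho+\rho^{-1})\|f\|^2\,.
\end{align*}
As $X+X^*$ is self-adjoint, the bound follows.
\end{proof}

\begin{theorem}\label{thm:twosided}
Let $d\geq2$ be an integer with largest prime factor $p$, and let $\varepsilon>0$. There exist $k$, $r$, $\ell$ and $2d$-regular projection-weighted graphs of dimension $k$ and arbitrarily large even order, with $r$ neighbors at each vertex and all weights of rank $\ell$, such that
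\[
\lambda(\G)\leq\Big(\sqrt p+\frac1{\sqrt p}\Big)\sqrt d+\varepsilon\,.
\]
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{thm:bipartite}, and take $n$ even. On a single copy of $V$ join $v$ to $\varphi_g(v)$ with weight $Q_g$, for all $v$ and $g$. By the three statements in \eqref{eqn:simple}, this creates neither loops nor repeated edges. Each vertex $v$ has the $2N^sd$ distinct neighbors $\varphi_g^{\pm1}(v)$, and their weights add up to $2dI$. The adjacency matrix is $B+B^*$, so \eqref{eqn:split} gives
\[
\lambda(\G)\leq\max\{2\sqrt d,\ \|B_1+B_1^*\|\}\,.
\]
The first entry is below the stated bound. For the second, \eqref{eqn:Binf}, Lemma~\ref{lem:kant}, and \eqref{eqn:kappa} give
\[
\|B_\infty+B_\infty^*\|\leq\kappa\Big(\sqrt p+\frac1{\sqrt p}\Big)\sqrt d\leq\Big(\sqrt p+\frac1{\sqrt p}\Big)\sqrt d+\frac\varepsilon2\,.
\]
Now apply (R1) to the polynomial $B+B^*$, and intersect with the event in (R2) as before.
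\end{proof}

Taking $p=2$ and renaming the degree, we obtain the answer to Hansen's question.

\begin{corollary}\label{cor:main}
Let $d\geq4$ be a power of two and $\varepsilon>0$. There are arbitrarily large $d$-regular projection-weighted graphs of fixed dimension with
\[
\lambda(\G)\leq\tfrac32\sqrt d+\varepsilon\,.
\]
Since $\frac32\sqrt d<2\sqrt{d-1}$ for these $d$, the inequality \eqref{eqn:goal} holds when $\varepsilon$ is small.
\end{corollary}

The restriction to special degrees can be dropped at a small cost in the constant.

\begin{corollary}\label{cor:all}
For every sufficiently large integer $d$ there are arbitrarily large $d$-regular projection-weighted graphs of fixed dimension with $\lambda(\G)\leq1.64\sqrt d$.
\end{corollary}

\begin{proof}
Let $d'\leq d$ be the largest number of the form $2^a3^b$ with $a\geq1$, $b\geq0$, and put $t=d-d'$. Since $\log3/\log2$ is irrational, $t=o(d)$ as $d\to\infty$. Apply Theorem~\ref{thm:twosided} to $d'/2$, whose largest prime factor is at most three. We get $d'$-regular graphs $\G'$ of arbitrarily large even order $q$ with $\lambda(\G')\leq\sqrt{8d'/3}+1$.

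For large even $q$ there is an ordinary $t$-regular graph on $q$ vertices whose nontrivial eigenvalues have magnitude at most $2\sqrt t+1$. This is Friedman's theorem \cite{friedman08} if $t\geq3$, and is trivial otherwise. By the Sauer--Spencer theorem \cite{sauer78}, two graphs of order $q$ with maximum degrees $r$ and $t$ can be placed on the same vertices without a common edge whenever $2rt<q$. Add the ordinary graph to $\G'$ in this way, giving its edges the weight $I_k$. The result is $d$-regular and satisfies
\[
\lambda(\G)\leq\sqrt{8d/3}+2\sqrt t+2=\big(\sqrt{8/3}+o(1)\big)\sqrt d\,.
\]
Finally, $\sqrt{8/3}<1.64$.
\end{proof}

\section{Notes}

Our graphs differ from the usual expanders in two ways: their weights do not commute, and they have many short cycles. Is either feature avoidable? The first is not. Commuting projections can be diagonalized together, and then $A$ is a direct sum of adjacency matrices of ordinary $d$-regular graphs, to which the Alon--Boppana bound applies. The next example shows that the second is not avoidable either.

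\begin{example}
Fix an integer $d\geq2$, and consider any sequence of $d$-regular projection-weighted graphs whose girth tends to infinity. Let the $(i,j)$ block of $A_t$ be the sum of the ordered products of the weights along the non-backtracking walks of length $t$ from $i$ to $j$. The identities
\[
Q_{ij}^2=Q_{ij}\,,\qquad\sum_{l\neq j}Q_{il}Q_{ij}=(d-1)Q_{ij}
\]
give
\[
A_1=A\,,\qquad A_2=A^2-dI\,,\qquad A_{t+1}=AA_t-(d-1)A_{t-1}\quad(t\geq2)\,.
\]
So $A_t=f_t(A)$, where $f_t$ is the same polynomial of degree $t$ as for ordinary $d$-regular graphs. If $t\geq1$ is less than the girth, then $\tr f_t(A)=0$. The spectral measure of the $d$-regular tree also integrates each $f_t$ to zero. Therefore the eigenvalue distribution of $A$ converges to that measure in moments, and hence weakly. Its support is $[-2\sqrt{d-1},2\sqrt{d-1}]$ by \cite{kesten59}. The trivial eigenvalues make up a fraction at most $2/q$ of the spectrum, so $\liminf\lambda(\G)\geq2\sqrt{d-1}$. In the bipartite case the same holds for $\lambda_{\rm b}$.
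\end{example}

A second issue is the size of the weights. The dimension in our theorems does not depend on the order of the graph, but it is very large.

\begin{example}
The smallest degree in Corollary~\ref{cor:main} is four, which uses one stage with $m_1=2$. Take $N=169$, so that $\kappa=15/13$. The proof of Theorem~\ref{thm:twosided} gives graphs with $676$ neighbors at each vertex and
\[
\limsup\lambda(\G)\leq45/13<3.462<2\sqrt3\,.
\]
Their dimension is $k=338\cdot2^{169}$.
\end{example}

We do not know the least dimension in which a gain of a constant factor is possible. Nor do we know the best constant. When $d\geq4$ is a power of two, \eqref{eqn:trace} and Corollaries~\ref{cor:bipartite} and~\ref{cor:main} show that the infimum of $\limsup\lambda(\G)/\sqrt d$ over infinite families of fixed dimension lies in $[1,\frac32]$, and that its bipartite counterpart lies in $[1,\sqrt2]$. By Theorem~\ref{thm:growing}, any improvement of the lower end in the bipartite case must use the fact that the dimension stays bounded.

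\end{document}
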